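# Closed-form amplitudes for $\eta^{(\prime)}\to\pi^0l^+l^-$ and $\eta^\prime\to\eta l^+l^-$, and the tensor-meson contribution to $\eta\to\pi^0e^+e^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector-exchange amplitudes of the six $C$-conserving decays $\eta^{(\prime)}\to\pi^0l^+l^-$ and $\eta^\prime\to\eta l^+l^-$ are reduced to two short formulas without Gram determinants. They hold for any lepton mass and for any transition form factors with a spectral representation. For electrons they reduce further to a single integral of elementary functions, which also yields the tensor-meson exchange missing from existing predictions. A sum rule shows that the $a_2(1320)$ term is constructive in the nonet-symmetric limit. With this sign it raises the $\eta\to\pi^0e^+e^-$ rate by $36(5)\%$, to a branching ratio of $1.87(19)(11)\times10^{-9}$. For either sign, the width equals $(8.0\pm0.6)\times10^{-7}\ \mathrm{GeV}^2$ times the $\eta\to\pi^0\gamma\gamma$ spectrum at zero diphoton mass.

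## I. Introduction

Charge conjugation forbids a single photon to connect two flavour-neutral pseudoscalar mesons. In the Standard Model, the decays $\eta^{(\prime)}\to\pi^0l^+l^-$ and $\eta^\prime\to\eta l^+l^-$ ($l=e$ or $\mu$) therefore start with a two-photon loop. Their rates set the level above which a signal would indicate new physics.

Cheng [1] calculated $\eta\to\pi^0e^+e^-$ in the Vector Meson Dominance (VMD) model in 1967, and Smith [2] studied an $S$-wave coupling shortly afterwards. Ng and Peters [3,4] later obtained unitarity bounds for both $\eta$ modes. Escribano and Royo [5] were the first to treat all six decays. They used point-like vertices and Monte Carlo integration, and found $\mathrm{BR}(\eta\to\pi^0e^+e^-)=2.0(1)(1)(1)\times10^{-9}$.

The most complete calculation so far is that of Schäfer, Zanke, Korte and Kubis [6], who added transition form factors and examined $S$-wave rescattering. The form factors lower this branching ratio from about $2.1\times10^{-9}$ to about $1.4\times10^{-9}$, with an error of about 11%. Their amplitudes come from a Passarino–Veltman reduction and are supplied as a computer file.

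Neither Ref. [5] nor Ref. [6] includes tensor-meson exchange. The electron modes are especially sensitive to it, because chirality removes the $S$-wave and leaves the helicity-2 amplitude, to which the $a_2(1320)$ couples. This resonance is a standard ingredient in analyses of $\gamma\gamma\to\pi^0\eta$ [7,8]. Escribano, Gonzàlez-Solís and Royo [9] recently added it to $\eta\to\pi^0\gamma\gamma$ and obtained a destructive interference of about 18%. To our knowledge, its effect on the dilepton decay has not been calculated.

Experimentally, WASA-at-COSY has set the limit $\mathrm{BR}(\eta\to\pi^0e^+e^-)<7.5\times10^{-6}$ [10]. The diphoton mode is unsettled. A2 measures $\mathrm{BR}(\eta\to\pi^0\gamma\gamma)=2.56(24)\times10^{-4}$ [11], while KLOE-2 finds $0.98(11)(14)\times10^{-4}$ [12].

Two ideas used below come from other processes. Dispersion relations in the lepton–hadron channel are familiar from two-photon exchange in electron–proton scattering [13]. Normalising to the low-mass diphoton spectrum is established practice for $K_L\to\pi^0e^+e^-$ [14].

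Section II derives the vector amplitudes for all six decays and the tensor amplitude for the electron modes. Section III fixes the couplings and gives the predictions for $\eta\to\pi^0e^+e^-$. Section IV concludes. All numbers were evaluated by hand, and the intermediate values are listed in the Appendix.

## II. Calculations of $\eta^{(\prime)}\to\pi^0l^+l^-$ and $\eta^\prime\to\eta l^+l^-$

Let $P$ and $p$ be the momenta of the initial and final mesons, with masses $M$ and $\mu$. The leptons have momenta $p_\pm$ and mass $m$, and $q=p_++p_-$. We define

$$
s=q^2,\quad t=(P-p_+)^2-m^2,\quad u=(P-p_-)^2-m^2,\quad \nu=t-u,\quad \Phi=M^2\mu^2-tu .\tag{1}
$$

Then $s+t+u=M^2+\mu^2$ and $4\Phi=\nu^2-\lambda$, where $\lambda=[s-(M-\mu)^2][s-(M+\mu)^2]$. We write $\langle\Gamma\rangle=\bar u(p_-)\Gamma v(p_+)$.

The photons carry momenta $k_1$ and $k_2=q-k_1$, with virtualities $y_i=k_i^2$. The exchanged vector meson carries $r=P-k_1$. Up to an overall sign, the amplitude of Refs. [5,6] is

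$$
\mathcal M=\alpha^2\sum_{V}C_V\int\frac{d^4k_1}{i\pi^2}\,
\frac{F(y_1)F'(y_2)}{y_1y_2\,(m_V^2-r^2)}\,
G^{\mu\nu}\left[\frac{\langle\gamma_\nu S\gamma_\mu\rangle}{D}+\text{crossed}\right].\tag{2}
$$

Here $S=\not k_1-\not p_++m$ and $D=(k_1-p_+)^2-m^2$. The product of the two $VP\gamma$ couplings is $e^2C_V$, and $F,F'$ are the form factors, normalised to one at the origin. The two Levi-Civita tensors combine into

$$
G^{\mu\nu}=\det\begin{pmatrix}g^{\mu\nu}&k_2^\mu&p^\mu\\ k_1^\nu&k_1\!\cdot\! k_2&k_1\!\cdot\! p\\ P^\nu&P\!\cdot\! k_2&P\!\cdot\! p\end{pmatrix}.\tag{3}
$$

The direct diagram integrates to $f_V(t)\langle\not P\rangle+m\,g_V(t)\langle1\rangle$. By charge conjugation, the crossed diagram follows from $t\leftrightarrow u$ with a sign change of the vector current. Hence

$$
\mathcal M=\alpha^2\big[\Omega\langle\not P\rangle+m\Sigma\langle1\rangle\big],\quad
\Omega=\sum_VC_V[f_V(t)-f_V(u)],\quad
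\Sigma=\sum_VC_V[g_V(t)+g_V(u)].\tag{4}
$$

Any part of $f_V$ that is independent of $t$ at fixed $s$ may therefore be dropped.

We first simplify the numerator. The bracket in Eq. (2) is conserved, so $k_2^\mu$ and $k_1^\nu$ in Eq. (3) can be replaced by $q^\mu$ and $q^\nu$. The numerator of the direct diagram is then

$$
N=\tfrac14W\langle\gamma^\mu S\gamma_\mu\rangle-(P\!\cdot\! p)\langle\not qS\not q\rangle+(k_1\!\cdot\! p)\langle\not PS\not q\rangle+(k_2\!\cdot\! P)\langle\not qS\not p\rangle-(k_1\!\cdot\! k_2)\langle\not PS\not p\rangle ,
$$

with $W=4[(k_1\cdot k_2)(P\cdot p)-(k_1\cdot p)(k_2\cdot P)]$. The Dirac equation gives

$$
\begin{aligned}
\langle\gamma^\mu S\gamma_\mu\rangle&=2m\langle1\rangle-2\langle\not k_1\rangle,\qquad
\langle\not qS\not q\rangle=-s\langle\not k_1\rangle,\\
\langle\not PS\not q\rangle&=(D-y_2)\langle\not P\rangle-(M^2-u)\langle\not k_1\rangle,\\
\langle\not qS\not p\rangle&=(y_1-D)\langle\not P\rangle-(u-\mu^2)\langle\not k_1\rangle,\\
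\langle\not PS\not p\rangle&=(t-r^2+y_1+y_2-D)\langle\not P\rangle-u\langle\not k_1\rangle .
\end{aligned}\tag{5}
$$

The scalar products are

$$
\begin{aligned}
2P\cdot p&=t+u, & 2k_1\cdot k_2&=s-y_1-y_2,\\
2k_1\cdot p&=M^2-s-r^2+y_2, & 2k_2\cdot P&=r^2-\mu^2+s-y_1 .
\end{aligned}
$$

Substituting them, we find

$$
2N=\big[X+D(t+u-2r^2)\big]\langle\not P\rangle-Y\langle\not k_1\rangle+mW\langle1\rangle ,\tag{6}
$$

where

$$
\begin{aligned}
X&=s(r^2-t)+y_1(t-\mu^2)+y_2(t-M^2)+2y_1y_2,\\
Y&=(r^2-t)^2-r^2(y_1+y_2)+y_1y_2-\Phi,\\
W&=(r^2-M^2)(r^2-\mu^2)+2sr^2-y_1(r^2+\mu^2)-y_2(r^2+M^2)+y_1y_2 .
\end{aligned}\tag{7}
$$

The term proportional to $D$ cancels the lepton propagator. It is then independent of $t$ and drops out.

Next we insert the form factors. If $F$ has an unsubtracted spectral representation, then

$$
\frac{F(y)}{y}=\sum_i\frac{c_i}{y-a_i},\qquad a_0=0,\quad c_0=1,\quad\sum_ic_i=0,\tag{8}
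$$

where the sum may include an integral. The same holds for $F'$, with $c_j'$ and $a_j'$. A monopole $F=\kappa/(\kappa-y)$ has $a_1=\kappa$ and $c_1=-1$, and the point-like model is its limit $\kappa\to\infty$. The polynomials (7) are linear in each $y_i$. Because the coefficients sum to zero, we may set $y_1=a_i$ and $y_2=a_j'$ in them term by term.

We then write each polynomial as its value at $r^2=m_V^2$ plus a multiple of $r^2-m_V^2$. The first part gives a box integral. Assign Feynman parameters $x_1,x_2,x_0,z$ to the two photons, the lepton and the vector meson. The shift $k_1=L+x_2q+x_0p_++zP$ turns $\langle\not k_1\rangle$ into $z\langle\not P\rangle-mx_0\langle1\rangle$, and the denominator is

$$
\Delta=x_1a_i+x_2a_j'+x_0^2m^2-x_1x_2s+z\,(m_V^2-x_0t-x_1M^2-x_2\mu^2).\tag{9}
$$

The second part cancels the vector propagator and gives a triangle. With $E=M^2-2P\cdot k_1+m_V^2-a_j'$, its numerator is

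$$
s\langle\not P\rangle-(E-2t)\langle\not k_1\rangle+m\,(E+2s-M^2-\mu^2)\langle1\rangle .
$$

After the shift, now with $z=0$, the coefficient of $\langle\not P\rangle$ is independent of $t$ and drops out. In the remaining terms $E$ becomes

$$
\bar E=x_0t+x_1M^2+x_2(\mu^2-s)+m_V^2-a_j' .
$$

Performing the momentum integrals gives our first result:

$$
f_V=\frac12\sum_{ij}c_ic_j'\int d^3x\,\frac{zY-X}{\Delta^2},\tag{10}
$$

$$
g_V=\frac12\sum_{ij}c_ic_j'\left[\int d^2x\,\frac{(1+x_0)\bar E-2x_0t+2s-M^2-\mu^2}{\Delta|_{z=0}}-\int d^3x\,\frac{W+x_0Y}{\Delta^2}\right].\tag{11}
$$

The integrals run over the unit simplices. Here $X,Y,W$ are the polynomials (7) at $(y_1,y_2,r^2)=(a_i,a_j',m_V^2)$, so they do not depend on the Feynman parameters. No approximation has been made to Eq. (2). Finite widths enter through complex masses or through a spectral integral over $m_V^2$.

Equations (10) and (11) contain no inverse Gram determinant, which Ref. [5] identified as a source of instability at the edge of phase space. The rate for all six decays follows from

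$$
\frac{d^2\Gamma}{ds\,dt}=\frac{\alpha^4}{256\pi^3M^3}\Big[\tfrac12(\lambda-\nu^2)|\Omega|^2-4m^2\nu\,\mathrm{Re}(\Omega\Sigma^*)+2m^2(s-4m^2)|\Sigma|^2\Big].\tag{12}
$$

For the electron modes only $\Omega$ is needed, and two of its three integrals can be removed. Take $m_V>M$ and $s$ small and negative. Then $\Delta>0$ for $t\le m_V^2$, and $f_V$ is analytic in $t$ apart from a right-hand cut. At fixed $s$ both $X$ and $Y$ are linear in $t$, since the $t^2$ terms in $Y$ cancel. The box integrals fall like $1/t$ up to logarithms, so $f_V$ grows at most like a power of $\ln t$. One subtraction is therefore enough, and the subtraction constant cancels in Eq. (4):

$$
f_V(t)-f_V(u)=\frac{\nu}{2}\int_{m_V^2}^\infty\frac{w(s,\tau)\,d\tau}{(\tau-t)(\tau-u)},\qquad w=\frac2\pi\,\mathrm{Im}f_V(\tau).\tag{13}
$$

On the cut we have $t=\tau$, $D=0$ and $r^2=m_V^2$. We now set $m=0$; the averages below show that this limit is finite. Define

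$$
\xi=1-\frac{m_V^2}{\tau},\qquad A_1=\tau-M^2,\qquad A_2=\tau-\mu^2,\qquad v_0=\frac{-s\tau}{A_1A_2},
$$

so that $\Phi=A_1A_2(1-v_0)$.

In the centre-of-mass frame of this channel, let $\mathbf n_1,\mathbf n_2$ be the directions of the external leptons and $\mathbf n$ that of the intermediate one. Then $v_0=(1-\mathbf n_1\cdot\mathbf n_2)/2$ and $y_i=-\xi A_iv_i$, with $v_i=(1-\mathbf n\cdot\mathbf n_i)/2$. Under the average over $\mathbf n$, denoted by a bar, $\langle\not k_1\rangle$ may be replaced by $\zeta\langle\not P\rangle$, where

$$
\zeta=\frac{k_1\cdot P_\perp}{P_\perp^2}=\frac{2y_1y_2-X}{2\Phi}=\frac{\xi\,(v_1+v_2-v_0)}{2(1-v_0)} .
$$

Here $P_\perp$ is the part of $P$ orthogonal to $p_\pm$, with $sP_\perp^2=\Phi$. Cutting the two propagators gives a factor $\pi\xi$, and so

$$
w=\xi\;\overline{\frac{F(y_1)F'(y_2)}{y_1y_2}\big[(Y+2\Phi)\,\zeta-2y_1y_2\big]} .\tag{14}
$$

Put $\epsilon_1=a_i/(\xi A_1)$ and $\epsilon_2=a_j'/(\xi A_2)$. Two averages are needed. The first is $\overline{1/(\epsilon_i+v_i)}=\ln(1+1/\epsilon_i)$. The second follows by joining the two denominators with one Feynman parameter:

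$$
J=\overline{\frac1{(\epsilon_1+v_1)(\epsilon_2+v_2)}}=\frac2h\,\mathcal A\!\left(1-\frac{4\epsilon_1\epsilon_2(1+\epsilon_1)(1+\epsilon_2)}{h^2}\right),
$$

where $h=v_0+\epsilon_1+\epsilon_2+2\epsilon_1\epsilon_2$ and $\mathcal A(x)=\operatorname{artanh}\sqrt x/\sqrt x$.

Inserting Eq. (8) into Eq. (14) gives our second result, $w=\sum_{ij}c_ic_j'w_{ij}$, with

$$
\begin{aligned}
w_{ij}&=\frac{n_{ij}}2\left[\ln\frac{(1+\epsilon_1)(1+\epsilon_2)}{\epsilon_1\epsilon_2}-(\epsilon_1+\epsilon_2+v_0)J\right]-2\xi\epsilon_1\epsilon_2J,\\
n_{ij}&=1+\frac{(\tau-m_V^2)^2-m_V^2(a_i+a_j')+a_ia_j'}{A_1A_2+s\tau}.
\end{aligned}\tag{15}
$$

The terms with massless poles are the finite limits

$$
w_{00}=-n_{00}\ln v_0,\qquad w_{0j}=n_{0j}\ln\frac{1+\epsilon_2}{v_0+\epsilon_2},\qquad w_{i0}=n_{i0}\ln\frac{1+\epsilon_1}{v_0+\epsilon_1}.
$$

For point-like vertices we use $\overline{\zeta/v_i}=\xi$ and $\bar\zeta=\xi/2$ directly in Eq. (14). The whole electron amplitude of Ref. [5] is then Eq. (13) with

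$$
w=-n_{00}\ln v_0+\xi m_V^2\Big(\frac1{A_1}+\frac1{A_2}\Big)-2\xi+\frac{\xi^2}2 .\tag{16}
$$

In the $\eta$ decay, $t$ and $u$ lie below $m_V^2$ and $s$ lies below the form-factor poles. The continuation to $s>0$ therefore only replaces $\ln(-s)$ by $\ln s-i\pi$. For the $\eta^\prime$ decays one must also continue in the masses, or use Eq. (10) directly.

We turn to tensor exchange. As in Ref. [7], the tensor meson is coupled to two photons of total helicity 2, that is, to the electromagnetic stress tensor $T^{\alpha\beta}$. For $m=0$, chirality and charge conjugation make $\langle e^+e^-|T^{\alpha\beta}|0\rangle$ proportional to $\langle\gamma^{(\alpha}\rangle(p_--p_+)^{\beta)}$. This is conserved and traceless. The remaining terms of the spin-2 propagator therefore drop out, and only $T^{\alpha\beta}P_\alpha p_\beta$ contributes.

The tensor $G^{\mu\nu}$ is the two-photon vertex of $\tilde F^{\lambda\alpha}\tilde F_\lambda{}^\beta P_\alpha p_\beta$. This operator differs from $-T^{\alpha\beta}P_\alpha p_\beta$ by a multiple of $F_{\alpha\beta}F^{\alpha\beta}$, which cannot create a massless pair. Tensor exchange is thus obtained from vector exchange by sending $m_V\to\infty$ and replacing $2C_V/m_V^2$ by

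$$
b_T(s)=\frac{g_T}{m_T^2-s}.\tag{17}
$$

We give each photon a monopole form factor with pole $\kappa$. In this limit $n_{ij}\to1+\xi^2$ and $d\tau/\tau^2=d\xi/m_V^2$, while $\epsilon_i$ and $v_0$ vanish with $\delta=v_0/\epsilon_i=-\xi s/\kappa$ fixed. Equations (13) and (15) then give $\Omega_T=\frac\nu3\,b_T\mathcal L_T$, where

$$
\begin{aligned}
\mathcal L_T&=\frac34\int_0^1d\xi\,(1+\xi^2)\left[\ln\frac{(1+\delta)^2}{\delta}-\mathcal A\Big(1-\frac4{(2+\delta)^2}\Big)\right]\\
&=\ln\frac{\kappa}{-s}-\frac16-\frac{15}{16}\frac s\kappa-\frac{19}{50}\frac{s^2}{\kappa^2}+\dots
\end{aligned}\tag{18}
$$

The first two terms agree with the loop function $\frac23\ln(m_\rho^2/(-s))-\frac19$ found for a local vertex in $K_L\to\pi^0e^+e^-$ [14]. This is an independent check of Eqs. (13)–(15).

Finally, we project the vector amplitude on $J=2$, the only wave that interferes with $\Omega_T$ in the dilepton spectrum. With $\nu=\sqrt\lambda\,c$, define

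$$
\mathcal K=\frac{15}4\int_{-1}^1\frac{c^2(1-c^2)\,dc}{(\tau-t)(\tau-u)},\qquad
\beta_V=\frac{15}{16}\int_{-1}^1\frac{(1-c^2)^2\,dc}{m_V^2-t}.
$$

These satisfy $\int d\tau\,\mathcal K\,n_{00}=\frac43\beta_V$. Indeed, with $d=m_V^2-(t+u)/2$, both sides expand to

$$
\sum_{n\ge0}\frac{20\,(\lambda/4)^n\,d^{-2n-1}}{(2n+1)(2n+3)(2n+5)} .
$$

Writing $w=n_{00}\ln(m_V^2/(-s))+\hat w$, the $J=2$ part of Eq. (13) is $\frac23\nu\beta_V\mathcal L_V$, with

$$
\mathcal L_V=\ln\frac{m_V^2}{-s}+\chi(s),\qquad\chi=\frac{\int d\tau\,\mathcal K\,\hat w}{\int d\tau\,\mathcal K\,n_{00}} .\tag{19}
$$

## III. Theoretical results

We now specialise to $\eta\to\pi^0e^+e^-$. Here $\lambda/4d^2\lesssim0.1$, and the variance of $c^2$ under the weight in $\mathcal K$ is $8/147$. Waves with $J\ge4$ thus carry less than 0.1% of the rate, and we omit them.

We use a common $\mathcal L_V$ for the three vector mesons, with $m_V^2=\kappa=0.606\ \mathrm{GeV}^2$. This is adequate because the $\rho$ and $\omega$ are nearly degenerate and the $\phi$ supplies only 2% of the amplitude. With $b_V=2\sum_VC_V\beta_V$, Eq. (12) becomes

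$$
\frac{d\Gamma}{ds}=\frac{\alpha^4\lambda^{5/2}}{34560\,\pi^3M^3}\,\big|b_V\mathcal L_V+b_T\mathcal L_T\big|^2 .\tag{20}
$$

To compare directly with Ref. [6], we take its couplings,

$$
C_\rho=1.16(11),\qquad C_\omega=1.05(5),\qquad C_\phi=0.0936(20)\qquad(\mathrm{GeV}^{-2}).
$$

We approximate the effect of the $\rho$ width by multiplying $C_\rho$ by 0.898. This is the normalisation at zero momentum of the dispersive propagator in that work. The result is

$$
b_V(s)\simeq\frac{9.70(51)\ \mathrm{GeV}^{-4}}{1+1.24\,s/\mathrm{GeV}^2},\qquad
\chi\simeq\begin{cases}-0.82-1.10\,s/m_V^2&\text{(monopole)},\\ +0.46+0.34\,s/m_V^2&\text{(point-like)}.\end{cases}\tag{21}
$$

The size of $g_T$ is fixed by real photons. Write the helicity-2 amplitude of $\eta\to\pi^0\gamma\gamma$ as $\frac14e^2\Phi\,b(s,\nu)$, where $t$ and $u$ are now the photon–pion invariants. Equations (3) and (17) give

$$
b(s,\nu)=\sum_VC_V\Big[\frac1{m_V^2-t}+\frac1{m_V^2-u}\Big]+b_T(s),\tag{22}
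$$

whose $J=2$ projection is $b_V+b_T$. The same sum of crossed-channel vector poles and a direct-channel $a_2$ describes the $D$-wave in Ref. [8].

We match Eq. (22) to the resonant cross section for $\gamma\gamma\to a_2\to\pi^0\eta$. With $m_T=1318$ MeV, $\Gamma_{\gamma\gamma}=1.0(1)$ keV and $\Gamma_{\pi\eta}=15.5(1.5)$ MeV [7], this gives

$$
g_T^2=\frac{38400\,m_T^4\,\Gamma_{\gamma\gamma}\Gamma_{\pi\eta}}{\alpha^2\lambda^{5/2}(m_T^2)},\qquad |b_T(0)|=1.41(10)\ \mathrm{GeV}^{-4}.\tag{23}
$$

The widths leave the sign open. We determine it in the nonet-symmetric limit, meaning equal quark masses and no quark-disconnected diagrams. Ref. [6] also relies on this symmetry for the relative signs of the vector couplings.

In this limit the two-photon amplitude between flavour-neutral mesons is proportional to $\mathrm{tr}(\lambda_a\lambda_bQ^2)$, because all the flavour matrices are diagonal. The $\eta\to\pi^0$ amplitude is therefore $\frac35\cos\phi_P$ times the $\pi^0$ Compton amplitude, where $\phi_P$ is the mixing angle in the quark-flavour basis. The same factor relates their vector-pole parts.

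For the $\pi^0$, the optical theorem and the forward dispersion relation give Baldin's sum rule [15]. In our normalisation it reads

$$
b_{\pi^0\pi^0}(0,0)=\frac2{\pi^2\alpha}\int d\tau\,\frac{\sigma_{\rm tot}(\gamma\pi^0)}{(\tau-\mu^2)^2}.\tag{24}
$$

A narrow vector meson contributes $\sigma_{\rm tot}=\pi^2\alpha\,C_V(\tau-\mu^2)\,\delta(\tau-m_V^2)$, which reproduces its term in Eq. (22) exactly. Every other state adds a positive cross section. Hence, in the nonet limit, the part of $b(0,0)$ omitted by VMD has the same sign as the VMD part. If the $a_2$ pole represents this remainder, then $g_T>0$.

We adopt this sign, assuming that symmetry breaking does not reverse it. It is opposite to the destructive interference of Ref. [9]. The data do not yet decide the matter, since the total diphoton rate of KLOE-2 favours a reduction of the VMD amplitude and that of A2 favours an increase. We therefore quote results for both signs.

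Integrating Eq. (20) with monopole form factors gives

$$
\Gamma(\eta\to\pi^0e^+e^-)=2.867\times10^{-8}\ \mathrm{eV}\,\big[0.668\,b_V^2+1.524\,b_Vb_T+0.882\,b_T^2\big],\tag{25}
$$

where $b_V$ and $b_T$ are taken at $s=0$ in units of $\mathrm{GeV}^{-4}$. The resulting predictions are shown in Table I.

| Amplitude | $\Gamma$ ($10^{-6}$ eV) | BR ($10^{-9}$) | $\mathcal D$ (eV/GeV$^2$) | $\Gamma/\mathcal D$ ($10^{-7}$ GeV$^2$) |
|---|---|---|---|---|
| Vectors, point-like | 2.66(28) | 2.03(23) | 2.25(23) | 11.8 |
| Vectors, monopole | 1.80(19)(10) | 1.38(15)(8) | 2.25(23) | 8.0 |
| **Vectors and $a_2$, $g_T>0$** | **2.45(22)(14)** | **1.87(19)(11)** | 2.95(27) | 8.3 |
| Vectors and $a_2$, $g_T<0$ | 1.25(16)(9) | 0.96(13)(7) | 1.64(20) | 7.6 |

*Table I. Predictions for $\eta\to\pi^0e^+e^-$, with $\mathcal D$ defined in Eq. (26). The first error comes from the couplings and, for BR, from $\Gamma_\eta=1.31(5)$ keV. The second is an assigned form-factor error, obtained by shifting $\mathcal L_V$ by $\pm0.2$ and $\mathcal L_T$ by $\pm0.7$. The latter shift is a factor of two in $\kappa$.*

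The first row reproduces the point-like results of Refs. [5,6], and the second reproduces the form-factor result of Ref. [6]. The third row is our prediction. The $a_2$ alone gives only 2% of this rate, but together with its interference it raises the vector result by $36(5)\%$. The shift is about three times the error quoted in Ref. [6], and it undoes three quarters of the reduction caused by the form factors.

The errors in Table I do not cover a possible non-resonant addition to Eq. (22). Most of that dependence, and of the dependence on the sign, can be removed by normalising to data. The helicity-0 diphoton amplitude vanishes at $s=0$ [8], so scalar exchange does not affect the quantity

$$
\mathcal D\equiv\frac{d\Gamma(\eta\to\pi^0\gamma\gamma)}{ds}\bigg|_{s=0}=\frac{\alpha^2(M^2-\mu^2)^5}{7680\,\pi M^3}\,(b_V+b_T)^2 .\tag{26}
$$

Waves with $J\ge4$ are again below 0.1%. With $\epsilon_T=b_T/(b_V+b_T)$ at $s=0$, Eqs. (25) and (26) give

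$$
\frac{\Gamma(\eta\to\pi^0e^+e^-)}{\mathcal D}=\frac{2\alpha^2}{9\pi^2}\,\big[0.668+0.188\,\epsilon_T+0.026\,\epsilon_T^2\big]\ \mathrm{GeV}^2 .\tag{27}
$$

Reversing the sign of $g_T$ halves the width but changes this ratio by only 8%. Allowing for both signs and for the form-factor errors, we obtain

$$
\Gamma(\eta\to\pi^0e^+e^-)=(8.0\pm0.6)\times10^{-7}\ \mathrm{GeV}^2\times\mathcal D .\tag{28}
$$

The lowest KLOE-2 bin, $s<0.011\ \mathrm{GeV}^2$, has $d\Gamma/ds=1.96\pm0.37\ \mathrm{eV/GeV^2}$, with a further systematic error of 46% [12]. The predicted average over this bin is $0.89\,\mathcal D$. Equation (28) then gives $\mathrm{BR}=(1.3\pm0.7)\times10^{-9}$, which is compatible with both signs. A 10% measurement of $\mathcal D$ would separate them.

The dilepton spectrum is given explicitly by Eqs. (18)–(21). It rises like $\ln^2s$ for $m_e^2\ll s\ll m_V^2$, which accounts for the low-mass peak seen numerically in Ref. [5]. The constructive $a_2$ term enhances the spectrum by 31% as $s\to0$ and by 40% at $s=0.1\ \mathrm{GeV}^2$, so its shape changes little.

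## IV. Conclusions

The vector-exchange amplitudes of all six decays are given exactly by Eqs. (10) and (11), for any lepton mass and any form factors of the form (8). For electrons they reduce to the single integral (13), and tensor exchange is given by Eq. (18).

Including the $a_2(1320)$ gives $\mathrm{BR}(\eta\to\pi^0e^+e^-)=1.87(19)(11)\times10^{-9}$, compared with about $1.4\times10^{-9}$ in the best previous calculation. This number rests on two assumptions: that the $a_2$ pole dominates the non-vector part of the helicity-2 amplitude, and that its sign in the nonet limit survives symmetry breaking. Equation (28) holds for either sign and depends only weakly on the size of that part.

We have not produced new branching ratios for the other five modes. The $\eta^\prime$ decays require a numerical integration across the vector resonances. For muons, tensor exchange also produces an off-shell $J=0$ term, which must be treated together with the scalar mesons.

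The most useful experimental input would be a precise measurement of the $\eta\to\pi^0\gamma\gamma$ spectrum below the $\pi^0$ mass. It would test the sign found here and fix the Standard Model rate of $\eta\to\pi^0e^+e^-$ with an estimated theoretical error of 8%.

## Appendix: Evaluation of the integrals

We evaluate Eq. (19) with the four-point Gauss–Legendre rule in $x=m_V^2/\tau$, using $M^2/m_V^2=0.4953$ and $\mu^2/m_V^2=0.03006$. The values for monopole form factors are listed below. In each pair, the first entry is for $s=0$ and the second for $s=0.1\,m_V^2$.

| $x$ | weight | $\tau^2\mathcal K$ | $n_{00}$ | $-\hat w$ |
|---|---|---|---|---|
| 0.0694 | 0.1739 | 1.0376, 1.0303 | 1.8987, 1.8922 | 1.9160, 2.2298 |
| 0.3300 | 0.3261 | 1.2025, 1.1586 | 1.5420, 1.5212 | 1.4454, 1.6295 |
| 0.6700 | 0.3261 | 1.4958, 1.3709 | 1.1663, 1.1509 | 0.7988, 0.8718 |
| 0.9306 | 0.1739 | 1.8163, 1.5822 | 1.0092, 1.0078 | 0.6415, 0.6596 |

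The weighted sums of $\tau^2\mathcal K\,n_{00}$ are 1.8350 and 1.7055. Both agree with the exact value $\frac43m_V^2\beta_V$ to the digits shown. The sums of $\tau^2\mathcal K\,\hat w$ are $-1.5048$ and $-1.5864$, so $\chi=-0.820$ and $-0.930$. Equation (21) is the straight line through these two points, between which most of the rate lies.

For Eq. (16), the term in $\ln x$ is integrated exactly against the cubic that interpolates its coefficient at the same nodes. This gives $\chi=0.455$ and $0.490$.

For Eq. (25), put $y=s/(M-\mu)^2$, with $(M-\mu)^2=0.17047\ \mathrm{GeV}^2$. Then

$$
\mathcal L_V\simeq-\ln y+0.448-0.309\,y+i\pi,\qquad \mathcal L_T\simeq-\ln y+1.102-0.264\,y+i\pi .
$$

The weights $\lambda^{5/2}b_V^2$, $\lambda^{5/2}b_Vb_T$ and $\lambda^{5/2}b_T^2$, normalised at $s=0$, equal $(1-y)^{5/2}$ times, respectively,

$$
\begin{aligned}
&1-1.337y+0.771y^2-0.282y^3+0.084y^4+\dots,\\
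&1-1.027y+0.388y^2-0.081y^3+\dots,\\
&1-0.718y+0.100y^2+0.011y^3+\dots
\end{aligned}
$$

Each term is integrated with

$$
\int_0^1y^n(1-y)^{5/2}\ln^ky\,dy=\partial_n^k\,B\big(n+1,\tfrac72\big).
$$

The weighted $s$-integrals of $|\mathcal L_V|^2$, $\mathrm{Re}(\mathcal L_V\mathcal L_T^*)$ and $|\mathcal L_T|^2$ are $0.668$, $0.762$ and $0.882\ \mathrm{GeV}^2$. For point-like vertices the first becomes $0.988\ \mathrm{GeV}^2$.
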